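\documentclass[11pt,letterpaper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Two-Dimensional Ising Ferromagnet\\ with Power-Law Divergent Specific Heat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The specific heat of a periodic planar Ising ferromagnet diverges
logarithmically at the critical temperature. We show that a short-range
ferromagnet in two dimensions can be more singular. We construct stationary
ergodic couplings on $\mathbb{Z}^2$, taking finitely many values, for which
the phase transition is continuous and the specific heat, averaged over a
window on either side of the critical point, diverges at least like a power.
All nearest-neighbor couplings are strictly positive. The only other
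interactions are on diagonal edges, whose density can be arbitrarily small.
The main ingredient is a finite ferromagnet which responds to a change in
$k$ of its couplings with a slope greater than $\sqrt{k}$.
\end{abstract}

\section{Introduction}

The strength of a continuous phase transition is measured by the
\textbf{specific heat exponent} $\alpha$: the singular part of the free energy
has order $|\beta-\beta_c|^{2-\alpha}$. For the square lattice Ising model,
Onsager \cite{on} found $\alpha=0$, with a logarithmic divergence. In three
dimensions one expects $\alpha>0$. It is natural to ask how much of Onsager's
result is forced by the dimension and the ferromagnetic condition alone.

For periodic planar ferromagnets, Li \cite{li} and Cimasoni and Duminil-Copin
\cite{cd} located the critical temperature by a node of the spectral curve,
and such a node produces the same logarithm. The critical behavior of these
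models is that of the square lattice \cite{ch,ma}. Universality has also been
proved for weak non-planar perturbations \cite{ggm,oa1}, weak quasi-periodic
modulations \cite{gm} and, for interfaces, weak independent disorder
\cite{oa2}. Aizenman, Duminil-Copin, Tassion and Warzel \cite{adtw} showed
that Pfaffian boundary correlations, a feature of planarity, reappear at
criticality in homogeneous finite-range models. Inhomogeneity can change the
singularity, but in the solved examples it makes it weaker, as for the
randomly layered and aperiodically layered models \cite{mw,lu,gb}. For
independent disorder, Harris's argument \cite{ha}, made rigorous for the
correlation length in \cite{ccfs}, also points to $\alpha\le0$. Positive
$\alpha$ arises in rigorous work on Dyson's hierarchical model \cite{bs} and
on long-range $|\varphi|^4$ models \cite{sl}, whose interactions have infinite
range.

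We show that $\alpha>0$ occurs for bounded, finite-range, ferromagnetic pair
interactions on $\mathbb{Z}^2$. Let $J=(J_e)$ be a stationary ergodic family of
bounded nonnegative couplings on the nearest-neighbor and diagonal edges of
$\mathbb{Z}^2$. The free energy and the spontaneous magnetization are
\[
f(\beta)=\lim_{n\to\infty}\frac1{|\Lambda_n|}\log\sum_{\sigma\in\{\pm1\}^{\Lambda_n}}
\exp\Big(\beta\sum_{xy\subset\Lambda_n}J_{xy}\sigma_x\sigma_y\Big),
\qquad m^*(\beta)=\mathbb{E}\langle\sigma_0\rangle^+_\beta,
\]
where $\Lambda_n=[-n,n]^2$. The limit exists almost surely and is not random.

\begin{theorem}\label{main}
There are $\alpha>0$ and a stationary ergodic family $J\ge0$, taking finitely
many values and strictly positive on every nearest-neighbor edge, such that
\begin{enumerate}
\item $m^*(\beta)=0$ for $\beta\le1$, and $m^*(\beta)>0$ for $\beta>1$;
\item $f$ is differentiable at $\beta_c=1$;
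\item for all sufficiently small $t$ of either sign,
\[
f(1+t)-f(1)-tf'(1)\ \ge\ |t|^{2-\alpha}.
\]
\end{enumerate}
With the same $\alpha$, the density of diagonal edges with $J_e\neq0$ can be
made arbitrarily small.
\end{theorem}

By convexity, the one-sided derivatives satisfy
$|f'(1+t)-f'(1)|\ge|t|^{1-\alpha}$. Thus there is no latent heat at $\beta_c$,
and the average of $f''$ between $\beta_c$ and $\beta_c+t$ is at least
$|t|^{-\alpha}$. We know of no earlier proof of such a divergence for a
finite-range pair Ising ferromagnet on $\mathbb{Z}^d$, in any dimension. For
periodic models the theorem implies that no logarithmic bound holds uniformly
in the period once edges may cross; see Corollary \ref{periodic}.

The couplings in Theorem \ref{main} are hierarchical and strongly correlated.
We prove only a lower bound on the singularity, and we do not compute
$\alpha$. The theorem does not decide the sign of $\alpha$ for the homogeneous
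three-dimensional model. The proof has three steps.

\textbf{Step 1}: We construct a finite ferromagnet with two terminals and $k$
marked edges of coupling $K$. The effective coupling $R(K)$ between the
terminals has an unstable fixed point with slope greater than some
$\lambda>\sqrt k$. A single critical mean-field interaction gives a slope of
order $\sqrt k$. We show that each further level of nested mean-field
interactions multiplies the square of the constant by about $1.19$. This is a
discrete analogue of the logarithmic growth of the specific heat in four
dimensions \cite{bbs}. The quartic limit used at each level goes back to
\cite{sg,en}.

\textbf{Step 2}: Repeated substitution of a network into its own edges is the
amplification scheme of Moore and Shannon \cite{ms}, and it produces a
hierarchical lattice in the sense of \cite{bo,bz,gk}. Such a lattice has
unbounded degrees. We imitate it in $\mathbb{Z}^2$ by blocks of area of order
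$k^j$, joined by thick wires of strong edges and separated by weak edges. A
disagreement coupling, in the spirit of \cite{bm} and using the Lipschitz
surfaces of \cite{ddghs}, makes the error doubly exponentially small in $j$.

\textbf{Step 3}: We tune one coupling so that at $\beta=1$ all blocks stay near
the unstable fixed point. At $\beta=1+t$ they have left it by a level $n$ with
$\lambda^n\approx1/|t|$. Each block of the next level then contributes a
positive constant to the singular part of the free energy. The total is at
least of order $k^{-n}\approx|t|^{\log k/\log\lambda}$ per site, and
$\log k/\log\lambda<2$.

Sections 2, 3 and 4 carry out these steps in order. The standard facts
(A1)--(A4) that we use are stated in the appendix.

\section{Amplifying Networks}

A \textbf{network} is a finite zero-field Ising ferromagnet in which some
edges, called \textbf{links}, have a common variable coupling $K$. The other
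edges have fixed couplings and are called \textbf{passive}. In this section
$\beta$ is absorbed into the couplings. The \textbf{effective coupling} $R$
between two terminals $a,b$ is defined by
\[
\tanh R=\langle\sigma_a\sigma_b\rangle,\qquad\text{that is,}\qquad
R=\tfrac12\log(Z_{++}/Z_{+-}),
\]
where the subscripts are the values of $\sigma_a,\sigma_b$.

\subsection{Nested Mean-Field Interactions}

Consider a network with $n$ links and an observable $S=\sum_xc_x\sigma_x$, where
$c_x\ge0$. Put $\chi(K)=\langle S^2\rangle_K$, $\chi_0=\chi(1/4)$ and
$\chi'=\chi'(1/4)$, and assume $\chi'>0$. Define
\[
u=3\chi_0^2-\langle S^4\rangle_{1/4},\qquad Q=\frac{(\chi')^2}{nu}.
\]
By (A2), $u>0$. Take $N$ copies of the network, let $T=S_1+\dots+S_N$, and
multiply the Boltzmann weight by $\exp(T^2/2N\chi_0)$. This adds passive
ferromagnetic edges, and gives a network with $nN$ links. Set
\[
X=\Big(\frac{uN}{24}\Big)^{1/4}\frac{T}{N\chi_0},\qquad
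\gamma=\chi'\sqrt{6N/u}=\sqrt{6QnN}.
\]
Let $E_\tau$ denote expectation for the density proportional to
$e^{\tau x^2-x^4}$ on $\mathbb{R}$.

\begin{lemma}\label{quartic}
Let $g(x)$ be $x^2$, $x^4$ or $\cosh x$. As $N\to\infty$, the function
$\tau\mapsto\langle g(X)\rangle_{K=1/4+\tau/\gamma}$ converges to $E_\tau g$ in
$C^1$ on compact intervals.
\end{lemma}
\begin{proof}
Let $F_K(y)=\log\langle e^{yS}\rangle_K$ for one copy. Uniformly for $K$ near
$1/4$ and $y\in\mathbb{R}$,
\begin{equation}\label{dom}
F_K(y)\le\tfrac12\chi(K)y^2-c\min(y^4,y^2),\qquad|\partial_KF_K(y)|\le Cy^2.
\end{equation}
The first bound follows from Taylor's formula for small $y$, from
$F_K(y)\le C|y|$ for large $y$, and from the strict inequality in (A2) in
between. The second holds because $\partial_KF_K$ is smooth, bounded, even, and
zero at $y=0$.

Given the spins, let $y$ be Gaussian with mean $T/N\chi_0$ and variance
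$1/N\chi_0$, and let $x=(uN/24)^{1/4}y$. Then $x$ is the sum of $X$ and an
independent centered Gaussian, whose variance is $O(N^{-1/2})$ and does not
depend on $K$. It therefore suffices to prove the lemma with $x$ in place of
$X$. Summing over the spins shows that the density of $x$ is proportional to
$e^{V_N}$, where
\[
V_N(\tau,x)=N\big(F_K(y)-\tfrac12\chi_0y^2\big).
\]
Taylor's formula gives $V_N\to\tau x^2-x^4$ and $\partial_\tau V_N\to x^2$,
locally uniformly. For bounded $\tau$, (\ref{dom}) gives
$V_N\le Cx^2-c\min(x^4,\sqrt Nx^2)$ and $|\partial_\tau V_N|\le Cx^2$. Dominated
convergence completes the proof.
\end{proof}

\begin{lemma}\label{Q}
There are networks with pairwise disjoint links and arbitrarily large $Q$.
\end{lemma}
\begin{proof}
A single link with $S=\sigma_1+\sigma_2$ has $\chi'>0$. Now pass from any $S$ to
the new observable $X$. We have $E_0x^4=1/4$ and
$r:=E_0x^2=\Gamma(3/4)/\Gamma(1/4)=0.3379\ldots$. By Lemma \ref{quartic}, the new
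value of $\chi'$ is $\gamma(\frac14-r^2+o(1))$, and the new value of $u$ is
$3r^2-\frac14+o(1)$. As $N\to\infty$, the ratio of the new $Q$ to the old one
tends to
\[
\frac{6(\frac14-r^2)^2}{3r^2-\frac14}\ >\ \frac{6\cdot0.135^2}{0.095}\ >\ 1.1,
\]
since $0.11<r^2<0.115$. Choose $N$ so that the ratio exceeds $1.1$, and repeat.
\end{proof}

\begin{lemma}\label{H}
There are a network $H$ with $n$ pairwise disjoint links, none containing a
terminal, and an interval in $[0.24,0.26]$ on which $R_H'\ge2\sqrt n$, with
$R_H<0.01$ at the left endpoint and $R_H>2$ at the right endpoint.
\end{lemma}
\begin{proof}
The function $G(\tau)=\frac12\log E_\tau\cosh x$ has limits $0$ and $\infty$ at
$-\infty$ and $+\infty$. Its derivative is positive, because $x^2$ and $\cosh x$
both increase strictly with $|x|$. Fix $\tau_\pm$ with $G(\tau_-)<0.01$ and
$G(\tau_+)>2$, and let $g_0=\min_{[\tau_-,\tau_+]}G'$.

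Take a network from Lemma \ref{Q} with $g_0\sqrt{6Q}\ge4$ and couple $N$ copies
as above. Add two terminals with the weight $\exp((\sigma_a+\sigma_b)X/2)$. Then
$R_H=\frac12\log\langle\cosh X\rangle$. For large $N$, Lemma \ref{quartic} gives
the stated endpoint values on the interval $1/4+[\tau_-,\tau_+]/\gamma$, and
$R_H'\ge g_0\gamma/2$ there. This is at least twice the square root of the
number of links.
\end{proof}

\subsection{The Amplifier}

To obtain an ordered phase we also need every link to be tied to a terminal
when $K$ is large. An \textbf{amplifier} is a network of the following form.
Its passive part is a ferromagnet containing the distinct vertices
\[
D=(a,u_1,v_1,\dots,u_\ell,v_\ell,b),
\]
and including an edge $ab$ of coupling $10^{-3}$. Its links are the edges
$u_iv_i$, a chain of $s\ge1$ links from each $u_i$ and each $v_i$ to $a$, and two
chains of two links from $a$ to $b$. The interior vertices of the chains are
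new. The $k=\ell(2s+1)+4$ links form a closed walk
\begin{equation}\label{walk}
(z_0,\dots,z_k)=(a,\dots,u_1,v_1,\dots,a,\ \dots\ ,a,\dots,u_\ell,v_\ell,\dots,a,\,\cdot\,,b,\,\cdot\,,a).
\end{equation}
No link joins $a$ to $b$. The last two chains together have effective coupling
$\log\cosh2K$.

\begin{proposition}\label{amp}
There are an amplifier with $k\ge25$ links, an interval
$I=[K_-,K_+]\subset[0.24,0.26]$ and a number $\lambda>\sqrt k$ such that
\[
R(K_-)<0.15,\qquad R(K_+)>2,\qquad R'>\lambda\ \text{ on }I.
\]
\end{proposition}
\begin{proof}
Let $H_1=H$, and obtain $H_{p+1}$ from $H_p$ by replacing each link by a copy of
$H$. Then $H_p$ has $\ell=n^p$ disjoint links $u_iv_i$, and its effective coupling
is the $p$-th iterate of $R_H$. The image of the interval of Lemma \ref{H}
covers that interval. Hence there is a subinterval $I$ on which the iterate has
derivative at least $(2\sqrt n)^p$ and has the endpoint values of Lemma \ref{H}.

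Complete $H_p$ to an amplifier. For $K\in I$, a chain of $s$ links acts as an edge
of coupling $\theta(K)=\operatorname{artanh}(\tanh^sK)\le2^{-s}$. Thus
\[
R(K)=\tilde R(K,\theta(K))+\log\cosh2K+10^{-3},
\]
where $\tilde R(K,\theta)$ is the effective coupling of $H_p$ with $2\ell$ extra
edges of coupling $\theta$. Differentiating $\frac12\log(Z_{++}/Z_{+-})$ and using
(A1), we get $0\le\partial_\theta\tilde R\le2\ell$ and
$|\partial_\theta\partial_K\tilde R|\le2\ell^2$. Choose $s=O(p)$ with
$2\ell^22^{-s}\le10^{-3}$. The endpoint bounds follow, since
$\log\cosh0.52<0.13$. Moreover $R'\ge(2\sqrt n)^p-10^{-3}$ on $I$, whereas
$k=O(pn^p)$. Take $p$ large.
\end{proof}

We fix this amplifier for the rest of the paper.

\section{Embedding in the Square Lattice}

The construction has three parameters, chosen in this order: a large number
$W$, a large integer $w_0$, and $J_0\in[0.1,1]$. A \textbf{strong} edge has
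coupling $W$ and a \textbf{weak} edge has coupling $1/W$. Unless we say
otherwise, nearest-neighbor edges are weak and diagonal edges have coupling
$0$. Put
\[
w_j=2^jw_0,\qquad\varepsilon_j=e^{-w_j/2}.
\]
The constants $c,C>0$ depend only on the amplifier, unless another dependence
is indicated.

\subsection{Pieces, Cores and Blocks}

A \textbf{$w$-cell} is a closed square of the grid $w\mathbb{Z}^2$. A
\textbf{$w$-piece} is a rectangle made of $w$-cells, with couplings on its edges.
Its outer ring of cells is the \textbf{collar}, and the other vertices form the
\textbf{kernel}. We require that the collar have no diagonal edges, and that its
edges be weak except in certain disjoint cells, not at the corners, where they
are all strong. These cells are the \textbf{stubs}. The outer side of a stub is
its \textbf{port}. To \emph{contract} a port is to force its spins to be equal.

\medskip
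\noindent\emph{The core.} Let $d=|D|$ and $y_0=10d$. Represent the vertices $v$ of
the passive part of the amplifier by finite vertex-disjoint trees $T_v$ of strong
edges. Represent each passive edge $uv$ by one nearest-neighbor edge between
$T_u$ and $T_v$, with the same coupling. This is possible because two trees can
cross along the two diagonals of a plaquette. We place the trees below height
$y_0$, except that the tree of the $i$-th vertex of $D$ ends at $(2iy_0,y_0)$.
This finite picture is fixed once and for all.

For $w=w_j$, the \textbf{core} $C_j$ is the piece $[-2w,(2d+4)w]\times[-2w,2w]$
which contains this picture and, for $1\le i\le d$, the wedge and the stub
\[
\{(x,y):y_0\le y\le w,\ 2iy\le x\le(2i+1)y\},\qquad[2iw,(2i+1)w]\times[w,2w].
\]
The nearest-neighbor edges inside each wedge are strong. We label the ports by
$D$, and write $\zeta$ for the product of the two spins on the edge that
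represents $ab$.

\medskip
\noindent\emph{The blocks.} The \textbf{block} $B_j$ is a $w_j$-piece with two
stubs, on its left and right sides. With $w=w_0$, the block $B_0$ is
$[-2w,2w]\times[-2w,3w]$, with stubs $[-2w,-w]\times[0,w]$ and $[w,2w]\times[0,w]$.
It contains the two strong wedges $\{-w\le x\le0,\ 0\le y\le-x\}$ and
$\{1\le x\le w,\ 0\le y\le x\}$. The edge from $(0,0)$ to $(1,0)$ has coupling $J_0$.

The block $B_{j+1}$ contains $k$ copies of $B_j$, called its \textbf{children}, and
one copy of $C_j$. These $k+1$ pieces are joined by \textbf{wires}, one for each
distinct vertex of the walk (\ref{walk}). A wire is a union of $w_j$-cells,
connected through their sides, in which all nearest-neighbor edges are strong.
It meets the pieces only in stubs, which we count as part of the wire. Distinct
wires are disjoint, hence at distance at least $w_j$. The layout is as follows.
\begin{enumerate}
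\item Put the children in a row, with gaps three cells wide. Between the $i$-th
and the $(i+1)$-st child, join the facing ports by the wire of $z_i$, running
along the middle column of the gap. Start wires for $z_0$ and $z_k$ at the two
ends of the row.
\item Extend upward all wires with $z_i=a$, and join them above the row.
\item Put the core below the row. Extend downward the wires of
$z_0,u_1,v_1,\dots,u_\ell,v_\ell,b$ and lead them to the ports of the core. They
occur in the same order as these ports, so this can be done without crossings
in a channel of height $O(w_j)$.
\item Lead a branch of the wire $a$ to the top, and a branch of the wire $b$ past
the right side of the core to the bottom. Add a frame of thickness $O(w_j)$ so
that the result is a $w_{j+1}$-piece, with the smaller pieces in its kernel and
the two branches ending in its two stubs. Rotate it by a right angle.
\end{enumerate}
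If $B_j$ has width $X_j$ and height $Y_j$, then $X_{j+1}=Y_j+O(w_j)$ and
$Y_{j+1}=kX_j+O(w_j)$, with nonnegative error terms. Since $k\ge25$,
\begin{equation}\label{size}
X_j\asymp Y_j\asymp w_0k^{j/2},\qquad
1\le\frac{|B_N|}{k^{N-j}|B_j|}\le1+C\Big(\frac2{\sqrt k}\Big)^j\quad(N\ge j).
\end{equation}
The number of diagonal edges in $B_N$ is at most $Ck^N\le C|B_N|/w_0^2$.

Let $K_j(\beta)$ be the effective coupling between the contracted ports of $B_j$
at reciprocal temperature $\beta$. Let $R_{j,\beta}(K)$ be the effective coupling of
the amplifier when its passive part is replaced by $C_j$, with contracted ports,
at reciprocal temperature $\beta$. By (A1), these functions are nondecreasing in
$\beta$ and $K$.

\subsection{The Core Imitates the Passive Part}

We sample random-cluster configurations one edge at a time, from independent
uniform variables $\xi_e$, as in (A3). Let $\delta=\max(1-\tanh(W/2),\,4/W)$. Call a
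strong edge \textbf{irregular} if $\xi_e\ge1-\delta$, and a weak edge irregular if
$\xi_e\le\delta$. Irregular edges occur independently, with probability $\delta$. For
$\beta\in[\frac12,2]$, regular strong edges are open and regular weak edges are
closed, whatever has been sampled before.

\begin{lemma}\label{core}
Let $\eta>0$ be sufficiently small. There is $t_0\in(0,\frac12)$ such that the
following hold for large $W$, uniformly in $j$, in large $w_0$, in $J_0$ and in
$|\beta-1|\le t_0$. The constants $c,C$ do not depend on $\eta$.
\begin{enumerate}
\item $R_{j,\beta}(K_-)<0.15$, $R_{j,\beta}(K_+)>2$, and
$R_{j,\beta}(K)\ge\log\cosh2K$ for all $K\ge0$.
\item On $I$ we have $R_{j,\beta}\le C$, $\partial_KR_{j,\beta}\ge\lambda$ and
$\partial_\beta R_{j,\beta}\ge c$.
\item After summing over the other spins of the core, the weights of any two
configurations of its port spins differ by a factor of at most $C$.
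\item If any zero-field ferromagnet is attached to the contracted ports, then
$\zeta=\sigma_a\sigma_b$ with probability at least $1-\eta$.
\item $|\tanh K_0(\beta)-\tanh\beta J_0|\le\eta$. With plus spins on the ports of
$B_0$, the magnetization at the origin is at least $1-\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat T_v$ be the union of $T_v$ with its wedge and stub, if it has them.
Consider the event $\mathcal G$ that all tree edges are open, each $T_v$ with
$v\in D$ is joined to its port by open strong edges, and no path of open weak
edges joins two different sets $\hat T_v$.

If $\mathcal G$ fails, then a tree edge is irregular, or irregular edges form a
minimal cut in a wedge and its stub, or they form a weak path between two sets
$\hat T_v$. The widths of the wedges and the gaps between them grow linearly with
the height. So such a cut or path with $p$ edges lies within distance $Cp$ of the
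origin. A minimal cut is a dual path, so there are at most $C^p$ possibilities.
Hence $\mathcal G$ fails with probability at most $\sum_{p\ge1}(C\delta)^p\le\eta$,
whatever is attached to the ports. This proves 4.

Now attach nothing, and condition on all edges except those that represent
passive edges. On $\mathcal G$, the remaining edges form exactly the random-cluster
model of the passive part, with couplings multiplied by $\beta$. For small $t_0$,
the law of the port spins is therefore within total variation distance $2\eta$ of
the law of the spins on $D$ in the passive part. The latter is a fixed strictly
positive probability vector, which gives 3. The effective coupling is a smooth
function of this vector and of $K$. Thus Proposition \ref{amp} gives the first two
bounds in each of 1 and 2. The last bound in 1 follows from (A1).

By (A1) again, every edge of the core contributes a nonnegative term to
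$\partial_\beta\langle\sigma_a\sigma_b\rangle$. Keeping only the edge that represents
$ab$, and using 4,
\[
\partial_\beta R_{j,\beta}\ge\partial_\beta\tanh R_{j,\beta}
\ge10^{-3}\operatorname{Cov}(\sigma_a\sigma_b,\zeta)
\ge10^{-3}\big(\cosh^{-2}R_{j,\beta}-4\eta\big)\ge c .
\]
Part 5 follows by applying the estimate for $\mathcal G$ to the two wedges of $B_0$.
\end{proof}

\subsection{Screening}

For $L\in[0,\infty]$, let $B_j^L$ be $B_j$ with its ports contracted and joined by an
extra edge of effective coupling $L$. The \textbf{ideal model} of $B_{j+1}^L$ is
obtained by changing the couplings outside its $k+1$ pieces to $\infty$ on strong
edges and to $0$ on weak edges. In the ideal model the ports on each wire share
one spin, and each child acts as a link between two such spins.

\begin{lemma}\label{screen}
Let $W$ and then $w_0$ be large. Allow the reciprocal temperature to vary from edge
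to edge in $[\frac12,2]$.
\begin{enumerate}
\item Consider the two port spins of $B_{j+1}^L$ and the spins in the kernels of its
$k+1$ pieces. Their joint laws in $B_{j+1}^L$ and in its ideal model are within total
variation distance $\varepsilon_j$.
\item Consider the spins in the kernel of $B_j$. Their laws with plus spins on the
whole boundary, and with plus spins on the ports only, are within total variation
distance $\varepsilon_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $w=w_j$ and assume $\delta\le10^{-4}$. For 1, we sample both random-cluster
models from the same variables $\xi_e$, in the same order. We first reveal all
lattice edges outside the pieces.

Next we explore inward from each side of each piece. Label the plaquettes along
that side by $(x,r)$, where $r=0,1,\dots$ is the depth. Call a plaquette \emph{bad}
if one of its four edges is irregular. Start with $\rho\equiv0$, and always keep
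revealed the edges of the plaquettes with $r\le\rho(x)$. While some $(x,\rho(x))$ is
bad, increase $\rho(x)$ by one and replace $\rho$ by its least $1$-Lipschitz majorant.
Declare failure if $\rho$ reaches $h=w-2$.

On failure there is a self-avoiding sequence of plaquettes from depth $0$ to depth
$h$, in which each step is $(0,1)$ out of a bad plaquette, or $(\pm1,-1)$. If it has
$p\ge h$ steps of the first kind, it has $2p-h$ steps in all. At least half of its $p$
bad plaquettes have the same checkerboard color, and so share no edge. For a given
endpoint the probability is therefore at most
\[
\sum_{p\ge h}3^{2p}(4\delta)^{p/2}\le e^{-h}.
\]
We also declare failure if, outside the kernels, there is a path or a dual path of
$w$ irregular edges. The total probability of failure is at most $C|B_{j+1}|e^{-w}$.
By (\ref{size}), this is at most $\varepsilon_j$ for all $j$ when $w_0$ is large.

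Suppose there is no failure. Call a vertex a \emph{frontier vertex} if it meets both
a revealed and an unrevealed lattice edge. Since $\rho$ is $1$-Lipschitz, every
revealed edge at a frontier vertex belongs to one of the final plaquettes
$(x,\rho(x))$, and is regular. The following statements about revealed open edges then
hold in both models.

(i) A frontier vertex outside the stubs is isolated, since its revealed edges are weak.

(ii) The frontier vertices of one stub are connected to each other. Indeed the final
plaquettes in the stub are open, and consecutive ones share a vertex. A frontier vertex
on a side of the stub belongs to one of them, or is joined to one by a regular strong edge.

(iii) All frontier vertices of one wire are connected to each other, and to the port of
$B_{j+1}$ on that wire if there is one. Indeed every cell of the wire is crossed in both
directions by regular edges, and every pair of adjacent cells is crossed lengthwise. These
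crossings are connected to each other and to the sets in (ii). A path along them can use
unrevealed edges only in excursions between frontier vertices of a single stub, and (ii)
allows us to bypass each excursion.

(iv) Distinct wires are not connected, since this would require a path of $w$ open weak
edges.

Thus the revealed edges induce the same boundary condition on the unrevealed edges in the
two models. We continue the sampling, including the extra edge. The two configurations
agree on these edges, and they induce the same partition of the kernel vertices and the
two ports. Giving corresponding clusters the same sign proves 1.

For 2, explore the collar of $B_j$ in the same way. Under both boundary conditions, the
frontier vertices in the stubs are connected to the plus ports and the others are isolated.
\end{proof}

Taking $L=0$ in Lemma \ref{screen} gives the recursion
\begin{equation}\label{rec}
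\big|\tanh K_{j+1}(\beta)-\tanh R_{j,\beta}(K_j(\beta))\big|\le2\varepsilon_j .
\end{equation}
If $|\beta-1|\le t_0$ and $K_j(\beta)\le K_+$, then $R_{j,\beta}(K_j(\beta))\le C$, and hence
\begin{equation}\label{rec2}
\big|K_{j+1}(\beta)-R_{j,\beta}(K_j(\beta))\big|\le C\varepsilon_j .
\end{equation}

\section{Critical Temperature and Specific Heat}

Throughout this section $|\beta-1|\le t_0$.

\subsection{The Flow of the Effective Couplings}

\begin{lemma}\label{flow}
If $K_j(\beta)\le K_-$, then $K_i(\beta)\le0.2$ for all $i>j$. If $K_j(\beta)\ge K_+$, then
$K_i(\beta)\ge1.5$ for all $i>j$, and $\sum_i(1-\tanh K_i(\beta))<\infty$. There is
$J_0\in[0.1,1]$ such that $K_j(1)\in I$ for every $j$.
\end{lemma}
\begin{proof}
The bounds $0.2$ and $1.5$ follow by induction from Lemma \ref{core}(1) and (\ref{rec}). In
the second case let $d_i=1-\tanh K_i(\beta)$, so that $d_i\le0.1$ for $i>j$. With $x=\tanh K$
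we have
\[
1-\tanh(\log\cosh2K)=\frac{(1-x^2)^2}{1+x^4}\le4(1-x)^2 .
\]
Hence $d_{i+1}\le0.4\,d_i+2\varepsilon_i$, and the $d_i$ are summable.

Each $K_j(1)$ is continuous in $J_0$. So the set of $J_0$ for which some $K_j(1)<K_-$, and the
set for which some $K_j(1)>K_+$, are open in $[0.1,1]$. They are disjoint by the first part,
and nonempty by Lemma \ref{core}(5). They cannot cover an interval.
\end{proof}

We fix such a $J_0$.

\begin{lemma}\label{exit}
For $0<|t|\le t_0$, there is a first index $n(t)$ with $K_{n(t)}(1+t)\notin I$. The exit is to
the right if $t>0$ and to the left if $t<0$. As $t\to0$,
\[
n(t)\le\frac{\log(1/|t|)}{\log\lambda}+O\big(\log\log(1/|t|)\big).
\]
\end{lemma}
\begin{proof}
By (A1), $K_j(1+t)-K_j(1)$ is zero or has the sign of $t$. Let $\Delta_j$ be its absolute value.
As long as $K_j(1+t)\in I$, Lemma \ref{core}(2) and (\ref{rec2}) give
\[
\Delta_{j+1}\ge\lambda\Delta_j+c|t|-C\varepsilon_j .
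\]
From some index $j_t=O(\log\log(1/|t|))$ on, $C\varepsilon_j\le c|t|/2$. Therefore
$\Delta_j\ge\frac12c|t|\lambda^{j-j_t-1}$ for $j>j_t$, until the exit. Before the exit,
$\Delta_j\le0.02$.
\end{proof}

By (\ref{size}), the exit occurs at a length at most $|t|^{-\nu+o(1)}$, where
$\nu=\log k/(2\log\lambda)<1$.

\subsection{The Stationary Couplings}

Look at $B_N$, with all its smaller blocks marked, from a uniformly chosen vertex. Take a
subsequential limit in law as $N\to\infty$. By (\ref{size}), the limit is translation invariant.
Moreover, for each $r$, the probability that $\Lambda_r$ lies in a block of level $j$ tends to $1$
as $j\to\infty$. The blocks are nested, so almost surely
\begin{center}
every finite subset of $\mathbb{Z}^2$ is contained in a block.
\end{center}
Choose an ergodic component with this property, and let $J$ be its couplings. They take finitely
many values and are positive on nearest-neighbor edges.

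The density of the union of the level $j$ blocks tends to $1$. Given that the origin lies in such a
block, its position there is uniform, by stationarity. In particular the diagonal edges have density
at most $C/w_0^2$. Removing all edges outside the level $j$ blocks and using (\ref{size}), we find
that for $\beta\le2$
\begin{equation}\label{fj}
|f(\beta)-f_j(\beta)|\le C_W\Big(\frac2{\sqrt k}\Big)^j,\qquad
f_j(\beta):=\frac{\log Z_\beta(B_j^0)}{|B_j|}.
\end{equation}

\subsection{Spontaneous Magnetization}

\begin{lemma}\label{mag}
$m^*(\beta)=0$ for all $\beta\le1$, and $m^*(\beta)>0$ for all $\beta>1$.
\end{lemma}
\begin{proof}
By (A1), it suffices to consider $\beta\in[1,1+t_0]$. Let $m_j(x)$ be the magnetization at $x\in B_j$
with plus spins on the ports, and let $p_j$ be its average over $x$. The collar occupies a vanishing
fraction of $B_j$. By Lemma \ref{screen}(2), $\langle\sigma_x\rangle^+$ is the limit of $m_j(x)$ along the
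blocks containing $x$, and $m^*=\lim p_j$.

Let $x$ lie in the kernel of a child of $B_{j+1}$, and let $uv$ be the corresponding link. In the ideal
model, the conditional mean of $\sigma_x$ given the wire spins is an odd function of
$(\sigma_u,\sigma_v)$, and it is increasing by (A1). So it equals $c_u\sigma_u+c_v\sigma_v$, with
$c_u,c_v\ge0$ and $c_u+c_v=m_j(x)$. Apply Lemma \ref{screen}(1) with $L=\infty$ to the observable
$\sigma_x\sigma_a$. This gives
\begin{equation}\label{mrec}
\big|m_{j+1}(x)-c_u\langle\sigma_u\rangle-c_v\langle\sigma_v\rangle\big|\le2\varepsilon_j,
\end{equation}
where the expectations are in the ideal model with $\sigma_a=\sigma_b=1$.

Let $\beta=1$. Then $K_j\le K_+$. By Lemma \ref{core}(3), every wire spin other than $a,b$ can be flipped
at bounded cost, so it has mean at most $1-c$. We use this for the child $u_1v_1$, and the bound $1$ for
the other children. Averaging (\ref{mrec}) gives $p_{j+1}\le(1-c/k)p_j+o(1)$. Hence $p_j\to0$.

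Let $\beta>1$. Every wire is within $s$ links of a terminal, so by (A1) its spin has mean at least
$q_j:=\tanh^sK_j(\beta)$. We have $q_j\ge q:=\tanh^sK_-$, and $\prod_jq_j>0$ by Lemmas \ref{flow} and
\ref{exit}. Let $x$ be the origin of a copy of $B_0$. By (\ref{mrec}),
$m_{j+1}(x)\ge q_jm_j(x)-2\varepsilon_j$. Together with Lemma \ref{core}(5), this gives
\[
\frac{m_j(x)}{q_0\cdots q_{j-1}}\ge1-\eta-\sum_{i\ge0}2\varepsilon_iq^{-i-1}\ge\frac12,
\]
provided that $w_0$ is large in terms of the amplifier. Such vertices $x$ have positive density, so
$m^*(\beta)>0$.
\end{proof}

\begin{lemma}\label{diff}
The free energy is differentiable at $\beta=1$.
\end{lemma}
\begin{proof}
Let $e_j^+(\beta)$ and $e_j^{\rm free}(\beta)$ be the means of $|B_j|^{-1}\sum J_{xy}\sigma_x\sigma_y$ in $B_j$,
with plus and with free boundary conditions. By (A1), the correlation along an edge of a level $j$ block,
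in any larger domain, lies between its values under these two conditions. Sum over the blocks, integrate
in $\beta$ and pass to infinite volume. We obtain
\[
e_j^{\rm free}(1)-o(1)\le f'(1-)\le f'(1+)\le e_j^+(1)+o(1)\qquad(j\to\infty).
\]
By (A4) and Lemma \ref{screen}(2), $e_j^+(1)-e_j^{\rm free}(1)\le C_Wp_j+o(1)$, which tends to $0$.
\end{proof}

\subsection{The Singularity of the Free Energy}

Fix $0<|t|\le t_0$, and let $n=n(t)$ and $N\ge n+2$. Let $\mu$ be the Ising measure on $B_N^0$ at $\beta=1$.
The block $B_N$ contains $M=k^{N-n-1}$ blocks of level $n+1$. Let $\mu_i$ be obtained from $\mu$ by changing
the reciprocal temperature to $1+t$ inside the children of the $i$-th such block.

\begin{lemma}\label{tv}
$\|\mu-\mu_i\|_{TV}\ge c$ for $1\le i\le M$.
\end{lemma}
\begin{proof}
Let $B$ be the $i$-th block of level $n+1$. In an ideal model, everything outside a given child acts on it
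as a single ferromagnetic edge between its ports. Apply Lemma \ref{screen}(1) successively to the blocks of
levels $N,N-1,\dots,n+2$ that contain $B$. Up to a total variation error $\sum_j\varepsilon_j$, the spins in the
kernel of $B$ are distributed as in $B^L$, for some $L\ge0$. The value of $L$ depends only on the couplings
outside $B$, so it is the same for $\mu$ and $\mu_i$.

The link corresponding to $B$ has an endpoint which is not a terminal of the parent block. The other links
of the parent have coupling $K_{n+1}(1)\le K_+$. By Lemma \ref{core}(3), with the link of $B$ removed, the spin
at this endpoint can be flipped at bounded cost. Hence $L\le C$.

Apply Lemma \ref{screen}(1) once more, to $B^L$. In its ideal model
\[
\langle\sigma_a\sigma_b\rangle=\tanh\big(L+R_{n,1}(K_n(\beta))\big),
\]
with $\beta=1$ for $\mu$ and $\beta=1+t$ for $\mu_i$. In the first case $R_{n,1}(K_n(\beta))\in[0.23,0.27]$, by
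(\ref{rec2}) and $K_{n+1}(1)\in I$. In the second case it is less than $0.15$ or greater than $2$, by Lemma
\ref{core}(1). So the two expectations differ by at least a constant $c_1>0$ that depends only on the amplifier.

Let $\zeta$ be the observable in the core of $B$. By Lemma \ref{core}(4),
\[
|\mu(\zeta)-\mu_i(\zeta)|\ge c_1-4\eta-4\sum_{j\ge0}\varepsilon_j\ge c_1/2,
\]
provided that $\eta$ was chosen small and $w_0$ large in terms of the amplifier.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Parts 1 and 2 are Lemmas \ref{mag} and \ref{diff}. For part 3,
let $\Phi(t_1,\dots,t_{M+1})$ be the logarithm of the partition function of $B_N^0$ with reciprocal temperature
$1+t_i$ in the children of the $i$-th block of level $n+1$, and $1+t_{M+1}$ on all other edges. By (A1), the mixed
second derivatives of $\Phi$ are nonnegative. For either sign of $t$, it follows that
\[
\Phi(t,\dots,t)-\Phi(0)-t\sum_i\partial_i\Phi(0)\ \ge\
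\sum_{i=1}^{M+1}\big[\Phi(t\mathbf e_i)-\Phi(0)-t\,\partial_i\Phi(0)\big],
\]
where the $\mathbf e_i$ are the coordinate vectors. The last term is nonnegative by convexity. For $i\le M$, the
$i$-th term is the relative entropy of $\mu$ with respect to $\mu_i$. By Pinsker's inequality it is at least
$2\|\mu-\mu_i\|_{TV}^2$. Lemma \ref{tv} and (\ref{size}) now give
\[
f_N(1+t)-f_N(1)-tf_N'(1)\ \ge\ \frac{cM}{|B_N|}\ \ge\ c\,w_0^{-2}k^{-n(t)} .
\]
The convex functions $f_N$ converge to $f$, which is differentiable at $1$. Hence $f_N'(1)\to f'(1)$. Letting
$N\to\infty$ and using Lemma \ref{exit}, we obtain
\[
f(1+t)-f(1)-tf'(1)\ \ge\ |t|^{\log k/\log\lambda+o(1)}\qquad(t\to0).
\]
Since $\lambda>\sqrt k$, part 3 holds for every $\alpha$ in the nonempty interval $(0,\,2-\log k/\log\lambda)$. This
interval does not depend on $w_0$, while the density of diagonal edges is at most $C/w_0^2$. \hfill$\Box$

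\begin{corollary}\label{periodic}
There are $\alpha,C>0$ and a finite set of nonnegative couplings with the following property. For every small $t>0$
there is a periodic ferromagnet on the nearest-neighbor and diagonal edges of $\mathbb{Z}^2$, with couplings in this
set and periods at most $t^{-C}$, whose free energy $g$ satisfies
\[
g(1+t)+g(1-t)-2g(1)\ \ge\ t^{2-\alpha}.
\]
In particular, no bound $O(t^2\log(1/t))$ holds uniformly in the period.
\end{corollary}
\begin{proof}
Tile the vertices of $\mathbb{Z}^2$ by translates of $B_j$, joined by weak edges. As in (\ref{fj}), the free energy
of this model differs from $f$ by $O((2/\sqrt k)^j)$. Take the first $j$ for which this bound is at most $t^2/4$.
By (\ref{size}), the periods are at most $t^{-C}$. By Theorem \ref{main}, the second difference is at least
$2t^{2-\alpha}-t^2$.
\end{proof}

\appendix
\section{Correlation Inequalities and the Random-Cluster Model}

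The following facts hold for a finite zero-field ferromagnet with couplings $K_e=\beta J_e\in[0,\infty]$. Plus
boundary spins are treated by contracting them to one vertex.

\medskip
\noindent\textbf{(A1)} (Griffiths and FKG inequalities; see \cite{fv}.) For sets of vertices $A,A'$, we have
$\langle\sigma_A\rangle\ge0$ and $\langle\sigma_A\sigma_{A'}\rangle\ge\langle\sigma_A\rangle\langle\sigma_{A'}\rangle$, where
$\sigma_A=\prod_{x\in A}\sigma_x$. Hence correlations are nondecreasing in every coupling. The conditional mean of a spin
is increasing in the spins on which one conditions.

\medskip
\noindent\textbf{(A2)} (The Lee--Yang theorem, in the form given in \cite{ne}.) Let $S=\sum c_x\sigma_x$, with $c_x\ge0$ not
all zero. Then $\langle e^{yS}\rangle=\prod_i(1+y^2/y_i^2)$ for a nonempty sequence of positive numbers $y_i$. Consequently
\[
3\langle S^2\rangle^2-\langle S^4\rangle=12\sum_iy_i^{-4}>0,\qquad
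\log\langle e^{yS}\rangle<\tfrac12\langle S^2\rangle y^2\quad(y\in\mathbb{R}\setminus\{0\}).
\]

\medskip
\noindent\textbf{(A3)} (See \cite{gr}.) The spins are obtained by giving independent uniform signs to the clusters of the
random-cluster model with $q=2$ and $p_e=1-e^{-2K_e}$. Given the states of some edges, the other edges form a random-cluster
model whose boundary condition is the partition induced by the given open edges. The conditional probability that $e$ is open
lies in $[\tanh K_e,\,1-e^{-2K_e}]$. One may therefore sample the edges one at a time, opening $e$ when an independent uniform
variable $\xi_e$ is below this conditional probability. The choice of the next edge may depend on the variables already revealed.

\medskip
\noindent\textbf{(A4)} $\langle\sigma_x\sigma_y\rangle^+-\langle\sigma_x\sigma_y\rangle^{\rm free}\le\langle\sigma_x\rangle^+$. Indeed,
$\langle\sigma_x\rangle^+$ is the probability that $x$ lies in the cluster of the boundary. Given that cluster, the rest is a free
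model on a subgraph, to which (A1) applies.

\end{document}
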